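\documentclass[11pt, reqno]{amsart}
\usepackage{hyperref}
\usepackage{amssymb}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\HH{\mathbf H}
\newcommand\F{\mathbf F}
\newcommand\Z{\mathbf Z}
\newcommand\LA{{\mathsf A}}
\newcommand\LD{{\mathsf D}}
\newcommand\LE{{\mathsf E}}
\newcommand\SO{\operatorname{\mathsf{SO}}}
\newcommand\Sp{\operatorname{\mathsf{Sp}}}
\newcommand\SU{\operatorname{\mathsf{SU}}}
\newcommand\U{\operatorname{\mathsf{U}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\g{{\mathfrak{g}}}
\newcommand\h{{\mathfrak{h}}}
\newcommand\kk{{\mathfrak{k}}}
\newcommand\m{{\mathfrak{m}}}
\newcommand\p{{\mathfrak{p}}}
\newcommand\s{{\mathfrak{s}}}
\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
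\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nonnegatively curved metrics on equal rank spaces]
{Nonnegatively curved invariant metrics on equal rank quotients of simply laced
groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C30; Secondary: 53C21; 17B22}

\begin{abstract}
We determine all invariant metrics of nonnegative sectional curvature on $G/H$,
where $G$ is a compact simply laced Lie group and $H$ is any subgroup of full
rank. In particular, this settles the problem for all complex flag manifolds.
The metrics are produced by a recursive construction, with explicit and sharp
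inequalities for the parameters. The construction works for arbitrary compact
groups and goes beyond scaling the fibers of submersions. For instance, on a
$\Z_2\times\Z_2$-symmetric space the natural three-parameter metric is
nonnegatively curved whenever the metric on $\SO(3)$ with the same parameters is.
\end{abstract}
\maketitle

\section{Introduction}

Most constructions of manifolds with nonnegative or positive sectional curvature
begin with a nonnegatively curved metric on a compact Lie group or homogeneous
space. One would therefore like to know all such invariant metrics. A normal
homogeneous metric is always available, but it usually has many flat planes, and
it is hard to tell which deformations keep their curvature from becoming
negative.

Complete answers are known for a few spaces, such as $\SO(3)$ and
$\U(2)$~\cite{BFSTW} and the three positively curved flag manifolds of
Wallach~\cite{Wa,V,BM}. There are partial results for $\SO(4)$~\cite{HT}. For a
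general space $G/H$ there are two standard deformations. By Cheeger~\cite{Ch},
one may shrink the fibers of $G/H\to G/K$, and repeat this along a chain of
subgroups. One may also enlarge the fibers by a factor of at most $4/3$ if $K$
is abelian~\cite{GZ} or if $(K,H)$ is a symmetric pair~\cite{ST}. Kerr and
Kollross~\cite{KK} showed that, for $G$ simple and $H$ of full rank, no other
fibers can be enlarged. Their theorem concerns one curve in the space of
invariant metrics for each~$K$, while the dimension of this space can be as
large as the number of positive roots.

In this article we treat the whole space of invariant metrics. Our main result,
Theorem~\ref{ThmMain}, lists all those of nonnegative curvature when $H$ has
full rank and the simple factors of $G$ are of type $\LA_n$, $\LD_n$, $\LE_6$,
$\LE_7$ or $\LE_8$. The metric is not assumed to be close to a normal one or
adapted to a fibration. It turns out that each such metric is built on a tree of
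nested subgroups. At the ends of the tree there may be symmetric spaces and
$\Z_2\times\Z_2$-symmetric spaces, whose parameters obey explicit inequalities.
The rest of the tree enters these inequalities only through one number~$\kappa$,
computed by a rational recursion.

The sufficiency of these conditions, Theorem~\ref{ThmExamples}, holds for all
compact homogeneous spaces. It contains the deformations mentioned above. It
also yields an open three-parameter family of nonnegatively curved metrics on
every $\Z_2\times\Z_2$-symmetric space with three nonzero summands, see
Corollary~\ref{CorKlein}. In this generality the family appears to be new.

Both directions rest on one algebraic identity, Lemma~\ref{LmStep}. For the
necessity we first solve a system of cubic inequalities on $\so(4)$ and then
study the colorings of a root system which it permits. The last section applies
the result to complex, real and quaternionic flag manifolds. For groups with two
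root lengths our list is not complete, see Remark~\ref{RemOther}.

\section{Preliminaries}\label{Prelim}

Let $H\subseteq G$ be compact Lie groups. We fix a biinvariant inner product
$\la\cdot,\cdot\ra$ on $\g$ and write $\p=\h^\perp$. Superscripts denote
orthogonal projections. Every invariant metric on $G/H$ has the form
\[
g_\psi(X,Y)=\la\psi^{-1}X,Y\ra,\qquad X,Y\in\p,
\]
for a positive definite $\Ad_H$-equivariant endomorphism $\psi$ of $\p$. Thus
large eigenvalues of $\psi$ correspond to short directions. By an
\emph{operator} for $(\g,\h)$ we mean any symmetric $\ad_\h$-equivariant
endomorphism $\psi$ of $\p$, not necessarily positive. For $U,V\in\p$ put
\[
A=\tfrac12\big([\psi U,V]+[U,\psi V]\big),\quad
B=\tfrac12\big([\psi U,V]-[U,\psi V]\big),\quad
C=[\psi U,\psi V].
\]
By equivariance, $B$, $[\psi U,U]$ and $[\psi V,V]$ lie in $\p$. If $\psi>0$,
P\"uttmann's formula~\cite{P} states that the unnormalized sectional curvature
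of $g_\psi$ on the vectors $\psi U,\psi V$ is
\begin{equation}\label{EqPuettmann}
\la A,C\ra+\la B,\psi B\ra-\la[\psi U,U],\psi[\psi V,V]\ra
-\tfrac34\la C^\p,\psi^{-1}C^\p\ra .
\end{equation}
We remove the inverse by introducing a third vector. For any operator $\psi$,
any $\kappa\ge0$ and $U,V,W\in\p$, define
\begin{align*}
F_\kappa(\psi;U,V,W)={}&\la A,C\ra+\la B,\psi B\ra
 -\la[\psi U,U],\psi[\psi V,V]\ra\\
&-3\la C,W\ra+3\la W,\psi W\ra+3\kappa|A-W|^2 .
\end{align*}
For $\psi>0$, the minimum of $F_0$ over $W$ is \eqref{EqPuettmann}. Hence
\begin{equation}\label{EqCriterion}
g_\psi\text{ has nonnegative curvature}\iff F_0(\psi;\cdot,\cdot,\cdot)\ge0 .
\end{equation}
We will use the Jacobi identity in the form
\begin{equation}\label{EqJacobi}
\la[a,b],[c,d]\ra=\la[a,c],[b,d]\ra-\la[a,d],[b,c]\ra .
\end{equation}

Now let $\h\subseteq\kk\subseteq\g$ be a subalgebra, $\m=\kk\cap\p$ and
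$\s=\kk^\perp$. We extend operators for $(\kk,\h)$ by zero on $\s$. For $d>0$
and $\kappa\ge0$ set
\begin{equation}\label{EqKappa}
\kappa'=\frac{d\,(d+4\kappa)}{4(d+3\kappa)},\qquad
\theta=\frac{3(d+2\kappa)}{2(d+3\kappa)} .
\end{equation}
Note that $d/4\le\kappa'<d/3$ and $\theta>1$.

\begin{lemma}\label{LmStep}
Let $\phi$ be an operator for $(\kk,\h)$ and let $\psi=\phi+d\cdot\id_\p$. For
$U,V,W\in\p$ put $D=\frac12([\phi U,V]+[U,\phi V])-W$. Then
\[
F_\kappa(\psi;U,V,W)=F_{\kappa'}(\phi;U^\m,V^\m,W^\m)+3\kappa'|D^\s|^2
+(d+3\kappa)\big|d[U,V]+\theta D\big|^2 ,
\]
where the first term on the right is computed for the pair $(\kk,\h)$.
\end{lemma}

\begin{proof}
Let $\psi_t=\phi+t\cdot\id_\p$, with associated vectors $A,B,C$. Then
$\dot A=[U,V]$ and $\dot C=2A$, while $B$, $[\psi_tU,U]$ and $[\psi_tV,V]$ do
not depend on $t$. By \eqref{EqJacobi},
\[
\la[\psi_tU,U],[\psi_tV,V]\ra=\la C,[U,V]\ra-|A|^2+|B|^2 .
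\]
It follows that $\frac{d}{dt}F_0(\psi_t;U,V,W)=3|A-W|^2=3|D+t[U,V]|^2$.
Therefore
\begin{align*}
F_\kappa(\psi;U,V,W)-F_0(\phi;U,V,W)
&=3\int_0^d\big|D+t[U,V]\big|^2dt+3\kappa\big|D+d[U,V]\big|^2\\
&=3\kappa'|D|^2+(d+3\kappa)\big|d[U,V]+\theta D\big|^2 ,
\end{align*}
where we completed the square. Finally, $\phi$ vanishes on $\s$, and we have
$[\phi U,\phi V]\in\kk$ and $[\kk,\s]\subseteq\s$. So $F_0(\phi;U,V,W)$ and
$D^\kk$ are unchanged when $U,V,W$ are replaced by their $\m$-components.
\end{proof}

The monotonicity of $F_0(\psi_t)$ found in this proof is the star-shapedness
theorem of \cite{HT,ST}.

\section{A recursive class of examples}\label{Examples}

A \emph{$\Z_2\times\Z_2$-grading} of $(\g,\h)$ is an orthogonal
$\ad_\h$-invariant decomposition $\p=\p_1\oplus\p_2\oplus\p_3$ such that
\[
[\p_i,\p_i]\subseteq\h,\qquad[\p_i,\p_j]\subseteq\p_k .
\]
In this section $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. The
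corresponding spaces $G/H$ are called $\Z_2\times\Z_2$-symmetric; see
\cite{BG,Ko} for the case of simple groups. They include the generalized Wallach
spaces~\cite{N}. For real numbers $y_1,y_2,y_3$ we write
\[
\ell_k=y_k(y_i+y_j)-y_iy_j,\qquad
\delta_k=y_k(y_i^2+y_iy_j+y_j^2)-y_iy_j(y_i+y_j).
\]
Since $\delta_k=(y_i+y_j)\ell_k-y_1y_2y_3$, we have
\begin{equation}\label{EqEll}
y_1,y_2,y_3>0\text{ and }\delta_k\ge0\quad\Longrightarrow\quad\ell_k>0 .
\end{equation}

\begin{definition}\label{DefAdm}
Let $\kappa\ge0$. An operator $\psi$ for $(\g,\h)$ is
\emph{$\kappa$-admissible} if this follows from finitely many applications of
the rules below.
\begin{enumerate}
\item[(a)] $[\p,\p]\subseteq\h$ and $\psi=y\cdot\id$ with $y\ge-\kappa$. The
  case $\p=0$ is included.
\item[(b)] There is a $\Z_2\times\Z_2$-grading such that $\psi=y_k\cdot\id$ on
  $\p_k$, where $y_k>0$ and
  \[
  4(y_k+\kappa)\,\delta_k\ge3\ell_k^2,\qquad k=1,2,3 .
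  \]
\item[(c)] $(\g,\h)$ is an orthogonal direct sum of pairs $(\g_\nu,\h_\nu)$,
  where the $\g_\nu$ are ideals, and $\psi$ is a direct sum of
  $\kappa$-admissible operators for these pairs.
\item[(d)] $\psi=\phi+d\cdot\id$, where $d>0$ and $\phi$ is a
  $\kappa'$-admissible operator for a pair $(\kk,\h)$ with $\kk\subsetneq\g$.
  Here $\kappa'$ is given by \eqref{EqKappa}.
\end{enumerate}
\end{definition}

For example, let $\kappa=0$ and $d=1$, so that $\kappa'=1/4$. Then (d) and (a)
allow any eigenvalue $\ge3/4$ on the fibers of $G/H\to G/K$ if $(K,H)$ is a
symmetric pair. This is the factor $4/3$ of \cite{GZ,ST}.

\begin{theorem}\label{ThmExamples}
If $\psi$ is $\kappa$-admissible, then $F_\kappa(\psi;\cdot,\cdot,\cdot)\ge0$.
In particular, an invariant metric $g_\psi$ on any compact homogeneous space has
nonnegative curvature if $\psi$ is $0$-admissible.
\end{theorem}

\begin{proof}
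The function $F_\kappa$ is additive under (c), and Lemma~\ref{LmStep} takes care
of~(d). In case (a) we have $A,C\in\h$ and $B=0$, so
\begin{equation}\label{EqSym}
F_\kappa=y^2(y+3\kappa)\,|[U,V]|^2+3(y+\kappa)|W|^2\ge0 .
\end{equation}

It remains to consider (b). Subscripts denote components in the $\p_k$. Put
\[
\eta_k=[U_k,V_k]\in\h,\qquad u_k=[U_i,V_j],\quad v_k=[U_j,V_i],\quad
\zeta_k=u_k+v_k\in\p_k .
\]
Then
\begin{gather*}
A=\sum_k\Big(y_k\eta_k+\frac{y_i+y_j}2\zeta_k\Big),\qquad
C=\sum_k\big(y_k^2\eta_k+y_iy_j\zeta_k\big),\\
B=\sum_k\frac{y_i-y_j}2(u_k-v_k),\qquad
[\psi U,U]=\sum_k(y_i-y_j)[U_i,U_j].
\end{gather*}
By \eqref{EqJacobi},
$\la[U_i,U_j],[V_i,V_j]\ra=\la\eta_i,\eta_j\ra-\la u_k,v_k\ra$. Hence
\[
\la B,\psi B\ra-\la[\psi U,U],\psi[\psi V,V]\ra
=\sum_ky_k(y_i-y_j)^2\big(\tfrac14|\zeta_k|^2-\la\eta_i,\eta_j\ra\big).
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of
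$y_1,y_2,y_3$, and let $\xi=\sum y_k\eta_k$ and $\eta=\sum\eta_k$. Comparing
coefficients gives
\[
\Big\la\xi,\sum_ky_k^2\eta_k\Big\ra-\sum_ky_k(y_i-y_j)^2\la\eta_i,\eta_j\ra
=\sigma_1|\xi|^2-\sigma_2\la\xi,\eta\ra+\sigma_3|\eta|^2 .
\]
We insert these expressions and complete the square in each $W_k$. For arbitrary
positive $y_1,y_2,y_3$ the result is
\begin{align}\label{EqKlein}
F_\kappa={}&(\sigma_1+3\kappa)|\xi|^2-\sigma_2\la\xi,\eta\ra+\sigma_3|\eta|^2\\
&+\sum_k\Big(\delta_k-\frac{3\ell_k^2}{4(y_k+\kappa)}\Big)|\zeta_k|^2
+3\sum_k(y_k+\kappa)\,|W_k-\tau_k\zeta_k|^2,\nonumber
\end{align}
where
\[
\tau_k=\frac{y_i+y_j}2-\frac{\ell_k}{2(y_k+\kappa)} .
\]
Under the inequalities in (b), the second line of \eqref{EqKlein} is
nonnegative. They also imply $\delta_k\ge0$, so $\ell_k>0$ by \eqref{EqEll}.
Thus $4\sigma_1\sigma_3-\sigma_2^2=\sum_ky_iy_j\ell_k>0$, and the first line is
nonnegative as well.
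\end{proof}

\begin{corollary}\label{CorKlein}
Suppose $(\g,\h)$ has an $\Ad_H$-invariant $\Z_2\times\Z_2$-grading with
$[\p_1,\p_2]\ne0$. The metric on $G/H$ which equals $x_k\la\cdot,\cdot\ra$ on
$\p_k$ has nonnegative curvature if and only if
\begin{equation}\label{EqSOthree}
2x_k(x_i+x_j)-3x_k^2+(x_i-x_j)^2\ge0,\qquad k=1,2,3 .
\end{equation}
\end{corollary}

\begin{proof}
For $y_k=1/x_k$, the left side of \eqref{EqSOthree} equals
$(4y_k\delta_k-3\ell_k^2)/\sigma_3^2$. So the condition is sufficient by
Theorem~\ref{ThmExamples}. By invariance of the inner product, all three
brackets $[\p_i,\p_j]$ are nonzero. Necessity follows from \eqref{EqKlein} with
$\kappa=0$, $U\in\p_i$, $V\in\p_j$ and $W=\tau_k[U,V]$.
\end{proof}

\begin{remark}
The inequalities \eqref{EqSOthree} hold in a neighborhood of $(1,1,1)$. They
were known to describe nonnegative curvature on $\SO(3)$~\cite{BFSTW} and on the
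Wallach flag manifolds~\cite{V,BM}. Our use of \eqref{EqJacobi} amounts to
modifying the curvature operator by a $4$-form, as is done in \cite{P,BM}.

Assume $\g$ is simple and the $x_k$ are distinct. Then the metric does not arise
by scaling fibers along a chain of subgroups. Otherwise the complement $\s$ of a
proper subalgebra would lie in one summand $\p_k$. This gives
$[\p_i,\s]\subseteq\s\cap\p_j=0$, which is impossible because $\s$
generates~$\g$.
\end{remark}

\section{Subgroups of full rank in simply laced groups}\label{FullRank}

We now prove the converse of Theorem~\ref{ThmExamples} for these spaces. Until
Theorem~\ref{ThmMain}, let $\g$ be simple and simply laced and let
$\h\subsetneq\g$ have full rank. Let $R_0\subsetneq R$ be the root systems of
$\h$ and $\g$, normalized by $(\alpha,\alpha)=2$. The real root spaces are
pairwise inequivalent, so an operator $\psi$ acts on the root space of
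$\alpha\in R\setminus R_0$ by a scalar $y(\alpha)=y(-\alpha)$. The function $y$
is invariant under the Weyl group of~$R_0$.

We call a pair $\pm\alpha$ an \emph{edge} and denote it by $\alpha$. Two
distinct edges are \emph{adjacent} if they are not orthogonal. They then span a
system $\LA_2$, whose third edge we denote by $\alpha*\beta$. A set of edges is
\emph{closed} if it is closed under $*$; such sets correspond to the subalgebras
containing the maximal torus. The orthogonal complement of a proper subalgebra
generates $\g$. Hence for closed $R'\subsetneq R$ the set $R\setminus R'$
generates $R$, and therefore:
\begin{enumerate}
\item[(G1)] every edge of $R'$ is adjacent to an edge of $R\setminus R'$;
\item[(G2)] $R\setminus R'$ is not a union of two nonempty orthogonal subsets.
\end{enumerate}

A \emph{triangle} is a subsystem $\LA_2$ disjoint from $R_0$. We picture the six
edges of a subsystem $\LA_3$ as those of a tetrahedron. The three edges at a
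vertex form a \emph{star}. If $T$ is a triangle and $\beta\notin T$ is adjacent
to an edge of $T$, then it is adjacent to exactly two. In this case $T$ and
$\beta$ span a tetrahedron with face $T$, and we call the other three edges the
\emph{star of $\beta$ over $T$}. At most one of them lies in $R_0$. If $T$ has
vertices $1,2,3$, the fourth vertex is $0$, and the edge $03$ lies in $R_0$,
then
\begin{equation}\label{EqTwin}
y_{01}=y_{13},\qquad y_{02}=y_{23}.
\end{equation}

From a Chevalley basis we obtain vectors $X_\alpha=E_\alpha-E_{-\alpha}$ in the
real root spaces. They all have the same length, which we take to be one. Those
belonging to a subsystem $\LA_m$ are, up to sign, the standard basis
$X_{ij}=-X_{ji}$ of $\so(m+1)$, with $[X_{ij},X_{jk}]=X_{ik}$.

Consider a tetrahedron disjoint from $R_0$, with vertices $i,j,k,l$. The vectors
$U=X_{ik}+X_{il}$ and $V=X_{kj}-X_{lj}$ commute. Put $u=y_{ik}-y_{il}$ and
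$v=y_{jk}-y_{jl}$. Then $A=\frac12(u+v)X_{ij}$, $B=\frac12(u-v)X_{ij}$,
$[\psi U,U]=-uX_{kl}$ and $[\psi V,V]=vX_{kl}$. So $F_0(\psi;U,V,A)$ equals
\[
q_{ij}=y_{ij}(u^2+uv+v^2)+y_{kl}\,uv-(u+v)(y_{ik}y_{jk}-y_{il}y_{jl}).
\]
This is an instance of the third order term studied in \cite{HT,ST}. By
\eqref{EqCriterion}, nonnegative curvature implies that
\begin{equation}\label{EqQ}
q_{ij}\ge0\quad\text{for all edges of all tetrahedra disjoint from }R_0 .
\end{equation}
The numbers $q_{ij}$ do not change when a constant is added to $y$.

\begin{lemma}\label{LmTetra}
If the six numbers $q_{ij}$ of a tetrahedron are nonnegative, then one of the
following holds.
\begin{enumerate}
\item[(i)] $y$ is constant on some star and strictly larger on each edge of the
  opposite face.
\item[(ii)] $y$ is constant on some $4$-cycle.
\item[(iii)] Any two opposite edges have the same value.
\end{enumerate}
Moreover, if $y=d$ on a star, then the values of $y-d$ on the opposite face
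satisfy $\delta_1,\delta_2,\delta_3\ge0$.
\end{lemma}

\begin{proof}
Label the vertices $0,1,2,3$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
$s_k=y_{0k}$, $t_k=y_{ij}$, $r_k=s_k-t_k$ and $n_k=s_k+t_k$. If all $s_k$
vanish, then $q_{ij}=\delta_k(t_1,t_2,t_3)$. This proves the last assertion.

Expanding, we find
\[
q_{0k}+q_{ij}=r_i^2(n_k-n_j)+r_j^2(n_k-n_i)-r_1r_2r_3 .
\]
Taking $n_k$ minimal shows that $r_1r_2r_3\le0$. By choosing another vertex as
the vertex $0$ we can reverse the signs of any two of the $r_k$. So we may
assume that all $r_k\le0$.

In the formula for $q_{0k}$ we have $u=s_i-s_j$ and $v=t_j-t_i$. Also
$s_it_j-s_jt_i=N+t_ku+s_kv$, where $N=\sum_k(s_it_j-s_jt_i)$. Hence
$q_{0k}=r_ku^2-N(u+v)$, and
\[
0\le q_{01}+q_{02}+q_{03}=\sum_kr_k(s_i-s_j)^2 .
\]
It follows that $r_k(s_i-s_j)=0$ for each $k$. If all $r_k$ vanish, we have
(iii). If only $r_k$ is nonzero, then $t_i=s_i=s_j=t_j$, which is (ii). If $r_i$
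and $r_j$ are nonzero, then $s_1=s_2=s_3$. In this case $r_k=0$ would give
$q_{ij}=r_ir_j(r_i+r_j)<0$. Thus all $r_k$ are negative and (i) holds.
\end{proof}

The next argument is inspired by Gallai's decomposition of edge-colored complete
graphs~\cite{Ga}.

\begin{proposition}\label{PropStructure}
Suppose the operator $\psi$ satisfies \eqref{EqQ}. Then one of the following
holds.
\begin{enumerate}
\item There is a $\Z_2\times\Z_2$-grading whose three summands are the
  eigenspaces of~$\psi$, and $R$ contains a triangle with three distinct values.
\item There is a closed set $R_0\subseteq R_K\subsetneq R$ such that $y$ is a
  constant $d$ on $R\setminus R_K$. For each irreducible component
  $R'\not\subseteq R_0$ of $R_K$, either $y-d>0$ on $R'\setminus R_0$, or the
  pair given by $(R',R'\cap R_0)$ is symmetric and $y$ is constant on
  $R'\setminus R_0$. On each triangle in $R_K$ the values of $y-d$ satisfy
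  $\delta_1,\delta_2,\delta_3\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A triangle is \emph{rainbow} if its three values are distinct. An edge is a
\emph{base} if it lies in a triangle whose other two edges, the \emph{sides},
have a common, strictly larger value. An edge is \emph{special} if it is a base
or lies in a rainbow triangle. In a triangle without special edges the smallest
value occurs at least twice.

\emph{Step 1. Let $\{\alpha,\beta,\alpha*\beta\}$ be a triangle. If $\alpha$ is
a base, then $y(\beta)=y(\alpha*\beta)$. If $\alpha$ lies in a rainbow triangle
$T$, then either $\{\alpha,\beta,\alpha*\beta\}$ has the same three values as
$T$, or the star of $\beta$ over $T$ misses $R_0$ and $y$ is constant on it.}

Let $T$ be the triangle which makes $\alpha$ special. We may assume
$\beta\notin T$. Label the vertices so that $T=123$, $\alpha=12$, $\beta=01$ and
$\alpha*\beta=02$. If $03\in R_0$, both claims follow from \eqref{EqTwin}.
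Otherwise Lemma~\ref{LmTetra} applies. In case (i) the vertex of the star must
be $0$, since no vertex of $T$ has two equal edges in $T$ which are smaller than
the third. Case (ii) is possible only if $\alpha$ is the base of $T$ and the
cycle is $0132$, so that $y_{01}=y_{02}$. In case (iii) we have $y_{01}=y_{23}$
and $y_{02}=y_{13}$. The claims follow in each case.

\emph{Step 2. A triangle $T'$ with two special edges $\alpha,\beta$ is rainbow.}

Suppose it is not. Applying Step~1 to $\alpha$ and to $\beta$ shows that $y$ is
constant on $T'$. Assume first that $\alpha$ lies in a rainbow triangle $T$, and
let $\alpha'$ be the other edge of $T$ adjacent to $\beta$. The star of $\beta$
over $T$ is constant. So $\{\alpha',\beta,\alpha'*\beta\}$ is again a triangle
with two special edges which is not rainbow, and $y$ is constant on it too. Then
$y(\alpha')=y(\beta)=y(\alpha)$, a contradiction. Now assume that $\alpha$ is a
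base. Its two sides belong to one star over $T'$, and their value is larger than
the value on $T'$. This star misses $R_0$ by \eqref{EqTwin}, and the resulting
tetrahedron satisfies none of (i), (ii), (iii).

\emph{Step 3.} Let $R_1$ be the union of $R_0$ and the special edges. The set of
special edges is invariant under the Weyl group of $R_0$, so $R_1$ is closed by
Step~2. That step also shows that the sides of a base lie outside $R_1$. By
Step~1,
\begin{equation}\label{EqInvariant}
y(\alpha*\beta)=y(\beta)\qquad\text{for adjacent }\alpha\in R_1,\
\beta\notin R_1 .
\end{equation}

Suppose $R_1=R$. Then there are no bases, every triangle is rainbow, and every
edge outside $R_0$ lies in a triangle. By Step~1, all triangles through a given
edge have the same set of three values. Adjacent edges outside $R_0$ determine
the same set, since they lie in a common triangle or are conjugate under the
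Weyl group of $R_0$. By (G2), only one such set occurs. Assign to its elements
the three nonzero elements of $\Z_2\times\Z_2$, and assign zero to $R_0$. The
labels in every subsystem $\LA_2$ add up to zero, so (1) holds.

Suppose now $R_1\ne R$. Let $d$ be the minimum of $y$ on $R\setminus R_1$ and
put $R_K=R_1\cup\{y>d\}$. Then $R_K\neq R$ and $y=d$ on $R\setminus R_K$. The
set $R_K$ is closed. This follows from \eqref{EqInvariant} and the fact that in
a triangle disjoint from $R_1$ the smallest value occurs at least twice.

By (G1), over every triangle $T\subseteq R_K$ there is a star on which $y=d$.
Lemma~\ref{LmTetra} gives the last assertion of (2). It also shows that
\begin{equation}\label{EqSign}
\text{either $y>d$ on $T$, or $y=d$ on at least two edges of $T$.}
\end{equation}
Let $\gamma\in R_K\setminus R_0$ satisfy $y(\gamma)\le d$. Then $\gamma$ is
special. By \eqref{EqSign} it lies in no rainbow triangle, so it is a base. Its
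sides have value at least $d$, and a value greater than $d$ contradicts
\eqref{EqSign}. Hence $y(\gamma)<d$. Thus $y$ never equals $d$ on
$R_K\setminus R_0$, and so $y>d$ on every triangle in $R_K$.

It follows that the subsets $\{y<d\}$ and $\{y>d\}$ of $R_K\setminus R_0$ are
orthogonal. By (G2), a component $R'$ of $R_K$ meets at most one of them. If it
meets the first, then it contains no triangle and so defines a symmetric pair.
The isotropy representation of this pair is irreducible, so $y$ is constant on
$R'\setminus R_0$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{ThmMain}
Let $G$ be a compact connected Lie group whose simple factors are simply laced,
and let $H$ be a closed subgroup with $\rk(H)=\rk(G)$. An invariant metric
$g_\psi$ on $G/H$ has nonnegative sectional curvature if and only if $\psi$ is
$0$-admissible.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{ThmExamples}, we assume $F_0(\psi)\ge0$ and show that
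$\psi$ is $0$-admissible. The subalgebra $\h$ and the operator $\psi$ split
along the center and the simple ideals of $\g$. By rule (c) we may assume that
$\g$ is simple and $\h\neq\g$.

Apply Proposition~\ref{PropStructure}. In case (2) we have $d>0$, and we apply
the proposition again to $y-d$ on each component on which this function is
positive. Condition \eqref{EqQ} is inherited, and the process stops after
finitely many steps. It builds $\psi$, by the operations in (c) and (d), from
\emph{terminal pieces}. These are of the form (a) or (b), except that we do not
yet know the inequalities required there.

Fix a terminal piece with nonzero tangent space. Let $\phi$ be its operator, and
let $\kappa$ be the parameter obtained by starting from $0$ at $\g$ and applying
\eqref{EqKappa} at each step down to the piece. We choose a root $\gamma$ and
vectors $U,V,W$ in the piece such that
\begin{equation}\label{EqState}
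[U,V]=aX_\gamma,\qquad A-W=bX_\gamma .
\end{equation}
For a symmetric piece with $\phi=y\cdot\id$, let $\gamma$ be any of its roots
outside $R_0$, and let $U=V=0$ and $W=-X_\gamma$. Then $a=0$, $b=1$, and by
\eqref{EqSym}
\[
F_\kappa(\phi;U,V,W)=3(y+\kappa).
\]
For a graded piece with eigenvalues $y_1,y_2,y_3$, fix $k$. Take a triangle
$\{\gamma,\alpha_1,\gamma-\alpha_1\}$ in the piece with $X_\gamma\in\p_k$. Let
$U=X_{\alpha_1}$, $V=[X_\gamma,X_{\alpha_1}]$ and $W=\tau_kX_\gamma$. Then
$a=1$, $b=\ell_k/(2y_k+2\kappa)$, and by \eqref{EqKlein}
\[
F_\kappa(\phi;U,V,W)=\delta_k-\frac{3\ell_k^2}{4(y_k+\kappa)} .
\]
In both cases it suffices to show that the displayed number is a value of
$F_0(\psi)$. This is clear if the piece is all of $\g$. Otherwise we have
$a\ge0$ and $b>0$; for a graded piece this follows from the last assertion of
Proposition~\ref{PropStructure} and \eqref{EqEll}.

Let $R^{1}\subsetneq\dots\subsetneq R^{r}=R$ be the irreducible systems
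containing $\gamma$ which occur in our process. We include the terminal piece as
$R^1$ if it is graded, and omit it if it is symmetric. In the latter case we use
(G1) to choose $\alpha_1\in R^1$ outside the piece with $(\alpha_1,\gamma)=1$.
By Lemma~\ref{LmRoots} below, there are roots
$\alpha_l\in R^l\setminus R^{l-1}$, $2\le l\le r$, with $(\alpha_l,\gamma)=1$
and
\[
(\alpha_l,\alpha_m)=1\qquad\text{whenever $l\ne m$ have the same parity.}
\]
For $l,m$ of different parity, $(\alpha_l,\alpha_m)$ is $0$ or $1$, since the
value $-1$ would force $\alpha_l+\alpha_m=\gamma$.

Put $P_l=X_{\alpha_l}$ and $Q_l=[X_\gamma,P_l]=\pm X_{\gamma-\alpha_l}$, so that
$[P_l,Q_l]=X_\gamma$. If $(\alpha_l,\alpha_m)=1$, then
$[P_l,Q_m]=[P_m,Q_l]=0$. If $(\alpha_l,\alpha_m)=0$, then $[P_l,P_m]=0$, and
applying $\ad X_\gamma$ gives $[P_l,Q_m]=[P_m,Q_l]$. Hence for alternating signs
$\varepsilon_l$ and arbitrary real numbers $p_l$ all mixed terms cancel:
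\begin{equation}\label{EqCancel}
\Big[\sum_lp_lP_l,\ \sum_l\varepsilon_lp_lQ_l\Big]
=\Big(\sum_l\varepsilon_lp_l^2\Big)X_\gamma .
\end{equation}

We now extend $U,V,W$ outward, one application of rule (d) at a time. Suppose
\eqref{EqState} holds with $b\ne0$ and $ab\ge0$, and that the next step leads to
$R^l$, with data $\kk,\s,d,\theta$ as in Lemma~\ref{LmStep}. A root of $\kk$
adjacent to $\gamma$ lies in the same component as $\gamma$, so $P_l,Q_l\in\s$.
Define $\varepsilon_l=\pm1$ and $p_l>0$ by
\[
\varepsilon_lp_l^2=-\theta b/d-a .
\]
Add $p_lP_l$ to $U$ and $\varepsilon_lp_lQ_l$ to $V$. Add to $W$ the element of
$\s$ which makes $D^\s=0$, so that $D=bX_\gamma$. The sign $\varepsilon_l$ is
opposite to that of $b$. As long as the signs alternate, \eqref{EqCancel} gives
$d[U,V]+\theta D=0$. By Lemma~\ref{LmStep}, the value of $F$ is then unchanged.
For the new operator $A-W=D+d[U,V]$, so \eqref{EqState} holds with
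\[
a_{\rm new}=-\theta b/d,\qquad b_{\rm new}=(1-\theta)b .
\]
Since $\theta>1$, both numbers have the sign $\varepsilon_l$. Thus the
hypotheses on $a$ and $b$ persist, and the next sign is $-\varepsilon_l$. For a
graded piece we start with $p_1=\varepsilon_1=1$ and $b>0$, so
$\varepsilon_2=-1$. Therefore the signs do alternate. On reaching $R^r=R$ we
obtain the desired value of $F_0(\psi)$.
\end{proof}

It remains to supply the roots used in this proof. This is the only place where
the simply laced types are treated separately.

\begin{lemma}\label{LmRoots}
Let $R^1\subsetneq\dots\subsetneq R^r$ be irreducible closed subsystems of a
simply laced root system, and let $\gamma,\alpha_1\in R^1$ satisfy
$(\alpha_1,\gamma)=1$. Then there are $\alpha_l\in R^l\setminus R^{l-1}$,
$2\le l\le r$, such that $(\alpha_l,\gamma)=1$ and $(\alpha_l,\alpha_m)=1$ for
all $l\ne m$ of the same parity.
\end{lemma}

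\begin{proof}
The members of classical type form an initial segment of the chain. If this
segment is nonempty, realize it inside $\LD_n=\{\pm e_i\pm e_j\}$ with
$\gamma=e_1-e_2$ and $\alpha_1=e_1-e_3$. An irreducible subsystem involves a
certain set of indices. It is either the full system $\{\pm e_i\pm e_j\}$ on
this set or, after sign changes, the system $\{e_i-e_j\}$. If $R^l$ involves an
index $j$ which $R^{l-1}$ does not, let $\alpha_l$ be a root $e_1\pm e_j$ of
$R^l$. Otherwise the step passes from the second form to the first, which
happens at most once. Then $\alpha_{l-1}=e_1\pm e_j$ for some $j$, and we let
$\alpha_l=e_1\mp e_j$. Roots of the same parity have different indices $j$, as
required.

Now let $R^l$ be exceptional, $l\ge2$. The root $\gamma$ and the earlier roots
of the same parity as $l$ have mutual inner products $1$. They span a system
$\LA_m\subseteq R^{l-1}$ with $m=\lceil l/2\rceil$. We need a root of
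$R^l\setminus R^{l-1}$ whose inner product with each of them is $1$. If $m\le2$,
take a root of $R^l\setminus R^{l-1}$ not orthogonal to $\gamma$, using (G1).
Its restriction to $\LA_m$ is a weight of the standard representation or its
dual. So we can adjust it by a sign and the Weyl group of $\LA_m$.

The rank increases at each step of the chain, except for the inclusions
$\LA_7\subset\LE_7$ and $\LA_8,\LD_8\subset\LE_8$. Hence $l\le5,7,8$ for
$R^l=\LE_6,\LE_7,\LE_8$, respectively. This leaves the case $m=3$, and the case
$m=4$ for $\LE_7$ and $\LE_8$. In any system containing $\LA_m$, the number of
roots with the required inner products is the multiplicity of the standard
representation of $\LA_m$ in the complexified adjoint representation. In an
exceptional system $\LA_3$ and $\LA_4$ are unique up to conjugacy~\cite{D}, and
the multiplicities are
\[
\begin{array}{c|ccccc}
 &\LA_n&\LD_n&\LE_6&\LE_7&\LE_8\\ \hline
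m=3& n-3& 2(n-4)\text{ or }0& 4& 8& 16\\
m=4& n-4& 2(n-5)& 1& 4& 10
\end{array}
\]
The last three columns are obtained by restricting through $\LA_5+\LA_1$,
$\LA_7$ and $\LA_8$, with complements $\Lambda^3\C^6\otimes\C^2$,
$\Lambda^4\C^8$ and $\Lambda^3\C^9\oplus\Lambda^6\C^9$. For $m=3$, a proper
irreducible subsystem of $\LE_6,\LE_7,\LE_8$ has multiplicity at most $2,4,8$,
respectively. For $m=4$, a proper irreducible subsystem of $\LE_7,\LE_8$ has
multiplicity at most $3,6$. In each case $R^l$ contains more such roots than
$R^{l-1}$.
\end{proof}

\begin{corollary}
Let $G$ be simple and simply laced, and let $\h$ be a maximal subalgebra of full
rank. Then the normal metric is, up to scaling, the only invariant metric of
nonnegative curvature on $G/H$.
\end{corollary}

\begin{proof}
In case (1) of Proposition~\ref{PropStructure}, $\h\oplus\p_1$ would be an
intermediate subalgebra. So (2) holds with $R_K=R_0$.
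\end{proof}

\section{Flag manifolds}\label{Flags}

If $H$ is a maximal torus, the terminal pieces in the proof of
Theorem~\ref{ThmMain} are small. A symmetric piece is of type $\LA_1$. In a
graded piece the positive roots split into three sets of mutually orthogonal
roots, and counting roots leaves only $\LA_2$, $\LA_3$ and $\LD_4$.

For example, an invariant metric on $\SU(4)/T^3$ is given by six positive
numbers~$y_{ij}$. It has nonnegative curvature exactly when, after renumbering,
one of the following holds.
\begin{enumerate}
\item $y_{12}=y_{34}$, $y_{13}=y_{24}$, $y_{14}=y_{23}$, and the reciprocals of
  these three numbers satisfy \eqref{EqSOthree}.
\item $y_{13}=y_{14}=y_{23}=y_{24}=d$ and $y_{12},y_{34}\ge\frac34d$.
\item $y_{14}=y_{24}=y_{34}=d$, the numbers $z_1=y_{23}-d$, $z_2=y_{13}-d$,
  $z_3=y_{12}-d$ are positive, and $(4z_k+d)\,\delta_k(z)\ge3\ell_k(z)^2$ for
  $k=1,2,3$.
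\end{enumerate}
If two of the $z_k$ coincide, the proof leads to rules (d) and (a) instead of
(b), but the resulting inequality is the same.

The classification in type $\LA$ carries over to the other classical flag
manifolds. For $\F\in\{\R,\C,\HH\}$ let $\U_\F(n)$ be $\SO(n)$, $\U(n)$ or
$\Sp(n)$, respectively, and let
\[
M_\F=\U_\F(n)/\U_\F(n_1)\times\dots\times\U_\F(n_k),\qquad n=n_1+\dots+n_k .
\]
Positive numbers $y_{ab}$, $1\le a<b\le k$, define a metric on $M_\F$, for which
$\psi$ acts by $y_{ab}$ on the corresponding off-diagonal block. For $\F=\C$ and
$\F=\HH$ all invariant metrics are of this form. For $\F=\R$ and
$n_1=\dots=n_k=1$ one obtains the diagonal left-invariant metrics on $\SO(n)$.

\begin{corollary}
The metric on $M_\F$ defined by the numbers $y_{ab}$ has nonnegative curvature
if and only if the operator they define for $M_\C$ is $0$-admissible.
\end{corollary}

\begin{proof}
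Suppose the operator is not $0$-admissible. Then the proof of
Theorem~\ref{ThmMain} produces vectors with $F_0<0$ in the span of the
$X_\alpha$, $\alpha\notin R_0$, that is, in $\so(n)\cap\p$. The same real
matrices serve for all three fields.

Conversely, if it is $0$-admissible, take the decomposition constructed in that
proof. Each of its subalgebras is given by a partition of an index set. Each of
its gradings is given by labelling indices with elements of $\Z_2$ or
$\Z_2\times\Z_2$. These data define subalgebras and gradings over $\R$ and $\HH$
as well, so Theorem~\ref{ThmExamples} applies.
\end{proof}

\begin{remark}\label{RemOther}
Theorem~\ref{ThmMain} is false for groups with two root lengths. On
$\C P^3=\Sp(2)/\Sp(1)\U(1)$, the Fubini--Study metric is obtained from the
normal metric by multiplying it by $2$ on the twistor fibers, and this is not
admissible. We have not determined all the additional metrics. The
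classification for general subgroups of full rank in the types $\mathsf B_n$,
$\mathsf C_n$, $\mathsf F_4$ and $\mathsf G_2$ is left open.
\end{remark}

\begin{thebibliography}{BFSTW}

\bibitem[BG]{BG} Y.~Bahturin, M.~Goze, \emph{$\Z_2\times\Z_2$-symmetric spaces},
Pacific J.\ Math.\ \textbf{236} (2008) 1--21.

\bibitem[BM]{BM} R.~G.~Bettiol, R.~A.~E.~Mendes, \emph{Flag manifolds with
strongly positive curvature}, Math.\ Z.\ \textbf{280} (2015) 1031--1046.

\bibitem[BFSTW]{BFSTW} N.~Brown, R.~Finck, M.~Spencer, K.~Tapp, Z.~Wu,
\emph{Invariant metrics with nonnegative curvature on compact Lie groups},
Canad.\ Math.\ Bull.\ \textbf{50} (2007) 24--34.

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative
curvature}, J.\ Diff.\ Geom.\ \textbf{8} (1973) 623--628.

\bibitem[D]{D} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie
algebras}, Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 \textbf{6} (1957) 111--244.

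\bibitem[Ga]{Ga} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.\
Acad.\ Sci.\ Hungar.\ \textbf{18} (1967) 25--66.

\bibitem[GZ]{GZ} K.~Grove, W.~Ziller, \emph{Curvature and symmetry of Milnor
spheres}, Ann.\ of Math.\ (2) \textbf{152} (2000) 331--367.

\bibitem[HT]{HT} J.~Huizenga, K.~Tapp, \emph{Invariant metrics with nonnegative
curvature on $\SO(4)$ and other Lie groups}, Michigan Math.\ J.\ \textbf{55}
(2007) 609--630.

\bibitem[KK]{KK} M.~M.~Kerr, A.~Kollross, \emph{Nonnegatively curved homogeneous
metrics obtained by scaling fibers of submersions}, Geom.\ Dedicata \textbf{166}
(2013) 269--287.

\bibitem[Ko]{Ko} A.~Kollross, \emph{Exceptional $\Z_2\times\Z_2$-symmetric
spaces}, Pacific J.\ Math.\ \textbf{242} (2009) 113--130.

\bibitem[N]{N} Yu.~G.~Nikonorov, \emph{Classification of generalized Wallach
spaces}, Geom.\ Dedicata \textbf{181} (2016) 193--212.

\bibitem[P]{P} T.~P\"uttmann, \emph{Optimal pinching constants of odd
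dimensional homogeneous spaces}, Invent.\ Math.\ \textbf{138} (1999) 631--684.

\bibitem[ST]{ST} L.~Schwachh\"ofer, K.~Tapp, \emph{Homogeneous metrics with
nonnegative curvature}, J.\ Geom.\ Anal.\ \textbf{19} (2009) 929--943.

\bibitem[V]{V} F.~M.~Valiev, \emph{Precise estimates for the sectional
curvatures of homogeneous Riemannian metrics on Wallach spaces}, Siberian Math.\
J.\ \textbf{20} (1979) 176--187.

\bibitem[Wa]{Wa} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with
strictly positive curvature}, Ann.\ of Math.\ (2) \textbf{96} (1972) 277--295.

\end{thebibliography}
\end{document}
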